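\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the classification of minimum blockers\\ for nonnested perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Castro proved that a set of edges meeting every nonnested perfect matching on $2k$ ordered vertices has at least $k$ edges, and he described all $2^k+k-2$ such sets of size $k$. We prove the bound and the classification together by one short induction. The main step removes two vertices and replaces the fan of blocking edges at the first vertex by a fan with one edge fewer at the second vertex.
\end{abstract}

\section{The theorem}

Let $W$ be a finite set of integers of even size. Throughout, a \emph{matching of $W$} means a nonnested perfect matching: a partition of $W$ into pairs, called edges, with no two edges $\{x,y\}$, $\{x',y'\}$ satisfying $x<x'<y'<y$. A set $D$ of edges \emph{blocks} $W$ if every matching of $W$ contains an edge of $D$. The \emph{length} of $\{x,y\}$ is $|y-x|$. We write $[n]=\{1,\dots,n\}$ and abbreviate $\{1,2\}$ to $12$, and so on.

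Fix $k\ge2$, and let $\rho(v)=2k+1-v$ be the reflection of $[2k]$. It maps matchings to matchings, and hence blocking sets to blocking sets. Define the \emph{fan}
\[
F_m=\bigl\{\{1,i\}:2\le i\le m+1\bigr\}.
\]
For $1\le m\le k$ and a sequence $2\le a_{m+1}\le\dots\le a_k\le m+1$ (empty if $m=k$), put
\[
L(m,a)=F_m\cup\bigl\{\{a_j,a_j+j\}:m+1\le j\le k\bigr\}.
\]
For $1\le m\le k-2$, put
\[
C_m=F_m\cup\bigl\{\{m+1,k+m+1\}\bigr\}\cup\rho(F_{k-m-1}).
\]
We call $L(m,a)$, $\rho(L(m,a))$ and $C_m$ the \emph{left}, \emph{right} and \emph{mixed} sets. Together they are the \emph{listed} sets.

\begin{theorem}[de Castro {\cite[Theorem~2.1]{dC}}]\label{thm}
For $k\ge2$, the smallest sets blocking $[2k]$ have $k$ edges and are exactly the listed sets. The left, right and mixed classes are disjoint and have $2^{k-1}$, $2^{k-1}$ and $k-2$ members, for a total of $2^k+k-2$. Equivalently, the largest ordered graphs on $[2k]$ with no nonnested perfect matching have $2k(k-1)$ edges and are the complements of the listed sets.
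\end{theorem}

\paragraph{Previous work.}
Keller and Perles~\cite{KP} solved the analogous problem for noncrossing perfect matchings, where there are $k2^{k-1}$ minimum blockers. Bar\'at, Freschi and T\'oth~\cite{BFT} showed that the largest number of edges in an ordered graph on $n\ge2k$ vertices with no $k$ disjoint, pairwise nonnested edges lies between $(k-1)n$ and $(k-1)n+\binom{k-1}{2}$. They conjectured that the lower bound is exact. Theorem~\ref{thm} confirms this for $n=2k$. By separate constructions, which we do not revisit, de Castro disproved it for $k\ge5$ and $n>2k$.

To our knowledge, the only previous proof of Theorem~\ref{thm} is that of~\cite{dC}. It is easy to see that the listed sets block. The difficulty is the converse, which is proved there in four stages.
\begin{enumerate}\itemsep0pt
\item A subfamily of the matchings is encoded by paths in an auxiliary digraph, so that a blocker determines a weighted cut graph.
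\item An exchange argument on a minimum spanning tree of that graph gives the lower bound $k$ (Lemma~2.2).
\item The equality case classifies the minimum blockers of the subfamily, a result of separate interest. This leaves $k\sum_{j=0}^{k-1}j!\,(k-1-j)!$ candidates (Lemma~2.3 and Remark~2.4).
\item The unlisted candidates are eliminated using two parametrized families of test matchings and an induction (Section~2.2).
\end{enumerate}

\paragraph{What is new.}
We replace all four stages by the single induction in Section~\ref{sec:main}. It needs no auxiliary graph, spanning tree, intermediate classification or parametrized test matchings, and it quotes no outside result. The idea is that a blocker must contain an edge of length $k$, while a minimum blocker on $2k-2$ vertices cannot. So when we remove two vertices and slide the initial fan, the long edge must pass over a removed vertex. This locates the long edge, and the classification follows.

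Two ingredients have precursors in~\cite{dC}. The induction there also discards the long edge together with two end vertices, as our Step~1 does. The case $m=2$ of the move in our Step~2 appears in \cite[Lemma~4.3]{dC}, where it is used for a different problem on $2k+1$ vertices. The easy direction and the count in Section~\ref{sec:easy} follow~\cite{dC} and are included for completeness.

\paragraph{Three observations.}
The following are immediate from the definitions.
\begin{itemize}\itemsep2pt
\item[(A)] The edges of a matching of $[2k]$ can be written as $\{x_i,y_i\}$ with $x_i<y_i$, where $x_1<\dots<x_k$ and $y_1<\dots<y_k$. Since $x_i\ge i$ and $y_i\le k+i$, no edge is longer than~$k$.
\item[(B)] A listed set has exactly $k$ edges, none longer than $k$. A left set has one edge of each length $1,\dots,k$, and the left endpoints of these edges increase weakly with the length.
\item[(C)] Of the two \emph{end edges} $12$ and $\{2k-1,2k\}$, a left set contains only the first, a right set only the second, and a mixed set both.
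\end{itemize}

\section{Every blocker with at most $k$ edges is listed}\label{sec:main}

\begin{proposition}\label{prop}
Let $k\ge2$. If a set $D$ of at most $k$ edges on $[2k]$ blocks $[2k]$, then $D$ is listed.
\end{proposition}

\begin{proof}
We use induction on $k$. For $k=2$ the matchings are $\{12,34\}$ and $\{13,24\}$, and $D$ consists of one edge from each. So $D$ is one of the left sets $\{12,13\}$, $\{12,24\}$ or the reflection of one.

Let $k\ge3$. For $W\subset[2k]$ of size $2k-2$, the terms \emph{$W$-length} and \emph{listed on $W$} refer to the increasing relabelling of $W$ by $[2k-2]$. We use the induction hypothesis in this form:
\begin{equation}\label{IH}\tag{$*$}
\text{if $|D'|\le k-1$ and $D'$ blocks $W$, then $D'$ lies inside $W$ and is listed on $W$.}
\end{equation}
Indeed, the edges of $D'$ inside $W$ already block $W$. So they form a listed set, which has $k-1$ edges and is therefore all of $D'$.

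Since $D$ meets the matching $\{\{i,i+k\}:i\in[k]\}$, it contains an edge
\[
e=\{c,c+k\}.
\]

\step{Step 1: $D$ contains an end edge.}
Suppose not, and let $W=\{3,\dots,2k\}$. Every matching of $W$ extends by $12\notin D$ to a matching of $[2k]$, so it contains an edge of $D$. By (A), that edge is shorter than $e$. Thus $D\setminus\{e\}$ blocks $W$. By \eqref{IH} and (C) it is a left set on $W$, so its only edge of length $1$ is $34$. Now consider the matching
\[
13,\ 24,\ 56,\ \dots,\ \{2k-1,2k\}.
\]
Its first two edges are not inside $W$, the others have length $1$ and differ from $34$, and none equals $e$ because $k\ge3$. So it avoids $D$, a contradiction.

\step{Step 2: sliding the fan.}
Reflecting if necessary, assume that $12\in D$. Let $m\ge1$ be largest with $F_m\subseteq D$. If $m=k$, then $D=F_k$ is a left set, so assume $m<k$. By maximality, $f=\{1,m+2\}\notin D$. From now on put
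\[
W=[2k]\setminus\{1,m+2\},\qquad
F'=\bigl\{\{2,i\}:3\le i\le m+1\bigr\},\qquad
D'=(D\setminus F_m)\cup F'.
\]
We have removed $m$ edges and added at most $m-1$, so $|D'|\le k-1$.

We claim that $D'$ blocks $W$. Suppose that a matching $M$ of $W$ avoids $D'$. Since $M$ avoids $F'$, it joins $2$ to a vertex beyond $m+2$. Any edge of $M$ nested inside $f$ would then also be nested inside the edge of $M$ at $2$, so there is none. No edge surrounds $f$, which starts at $1$. Hence $M\cup\{f\}$ is a matching of $[2k]$. It avoids $D$, because $f\notin D$ and $M$ avoids both $D\setminus F_m$ and the vertex $1$. This contradiction proves the claim.

By \eqref{IH}, $D'$ is listed on $W$. In particular $|D'|=k-1$, so $D\setminus F_m$ and $F'$ are disjoint. As $m<k$, we have $e\in D'$. By (B), the $W$-length of $e$ is less than its length $k$. So $e$ passes over the removed vertex $m+2$, its $W$-length is $k-1$, and
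\begin{equation}\label{key}
c\le m+1.
\end{equation}

\step{Step 3: if $\{2k-1,2k\}\in D$, then $D$ is mixed.}
Let $n\ge1$ be largest with $\rho(F_n)\subseteq D$. Then $n<k$, since $D$ also contains $12$. Applying \eqref{key} to $\rho(D)$ and its edge $\rho(e)=\{k+1-c,2k+1-c\}$ gives $k+1-c\le n+1$. The subsets $F_m$, $\{e\}$ and $\rho(F_n)$ of $D$ are disjoint, so
\[
k\ \ge\ |D|\ \ge\ m+1+n\ \ge\ c+(k-c)\ =\ k.
\]
Equality holds throughout. Hence $c=m+1$, $n=k-m-1$ and $D=C_m$.

\step{Step 4: if $\{2k-1,2k\}\notin D$, then $D$ is a left set.}
Since $m+2\le k+1<2k-1$, the edge $\{2k-1,2k\}$ is also the second end edge of $W$, and it is not in $D'$. So $D'$ is a left set on $W$, by (C). The edges of $F'$ have $W$-lengths $1,\dots,m-1$. By (B), $D\setminus F_m$ therefore consists of edges $e_{m+1},\dots,e_k$, where $e_j$ has $W$-length $j-1$ and $e_k=e$. Let $a_j$ be the left endpoint of $e_j$ in the original labelling. By (B) and \eqref{key},
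\[
2\le a_{m+1}\le\dots\le a_k=c\le m+1.
\]
Each $e_j$ has $W$-length at least $m$, so it does not fit inside $\{2,\dots,m+1\}$. It therefore passes over $m+2$ and has length $j$. Thus $e_j=\{a_j,a_j+j\}$ and $D=L(m,a)$.
\end{proof}

To illustrate Step~2, take $k=5$ and $D=\{12,13,25,26,38\}$, so that $m=2$. We remove the vertices $1$ and $4$ and replace $12,13$ by $23$. This gives $D'=\{23,25,26,38\}$, which after relabelling is the left set $\{12,13,14,26\}$ on eight vertices.

\section{The listed sets block, and their number}\label{sec:easy}

Let $M$ be a matching of $[2k]$, written as in (A). If $M$ avoids $F_m$, then $y_1>m+1$. So $1,\dots,m+1$ are all left endpoints, which means that $m<k$ and
\begin{equation}\label{prefix}
x_i=i\qquad(1\le i\le m+1).
\end{equation}

\paragraph{Left and right sets.}
Suppose that $M$ avoids $F_m$. For $i\le m+1$, let $h(i)=y_i-i$. By \eqref{prefix}, this is the length of the edge of $M$ starting at $i$. The function $h$ is weakly increasing, and $m+1\le h(i)\le k$ by (A). Take the least $j\in\{m+1,\dots,k\}$ with $h(a_j)\le j$; it exists because $j=k$ qualifies. We also have $h(a_j)\ge j$. This is clear if $j=m+1$, and otherwise minimality gives $h(a_j)\ge h(a_{j-1})>j-1$. Hence $\{a_j,a_j+j\}\in M$. So $L(m,a)$ blocks $[2k]$, and so does its reflection.

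\paragraph{Mixed sets.}
Suppose that $M$ avoids both fans of $C_m$. Then $x_{m+1}=m+1$ by \eqref{prefix}. Symmetrically, the last $k-m$ vertices are all right endpoints, so $y_{m+1}=k+m+1$. Hence $M$ contains the remaining edge $\{m+1,k+m+1\}$ of $C_m$.

\medskip
Every listed set therefore blocks $[2k]$ and has $k$ edges. By Proposition~\ref{prop}, no other set of at most $k$ edges blocks $[2k]$. So the listed sets are exactly the minimum blockers.

\paragraph{The count.}
The three classes are disjoint by (C). In both $L(m,a)$ and $C_m$, the parameter $m$ is the degree of vertex $1$, and in $L(m,a)$ the edge of length $j$ determines $a_j$. So different parameters give different sets, and there are $k-2$ mixed sets. There are $\binom{k-1}{k-m}$ weakly increasing sequences of length $k-m$ with entries in an $m$-element set. Hence there are
\[
\sum_{m=1}^k\binom{k-1}{k-m}=2^{k-1}
\]
left sets, and equally many right sets. Finally, a graph on $[2k]$ has no nonnested perfect matching exactly when its complement blocks $[2k]$, and $\binom{2k}{2}-k=2k(k-1)$. This completes the proof of Theorem~\ref{thm}.\qed

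\end{document}
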